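# Stable and optimal approximation of Helmholtz solutions by evanescent plane waves on convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every bounded convex domain in $\mathbb R^d$, and for every wavenumber, we construct sets of evanescent plane waves that approximate all Helmholtz solutions at the best rate possible for any linear space. The coefficients are bounded independently of the number of waves and of the wavenumber. Convexity is necessary. The main tool is a wavenumber-uniform Herglotz representation on arbitrary convex domains. As an application, a regularized Trefftz method solves impedance problems on polygons, corner singularities included, to accuracy $\varepsilon$ with $O(\kappa+\log^2(1/\varepsilon))$ unknowns.

## 1. Introduction

Let $d\ge2$, $\kappa>0$, $k=\max(1,\kappa)$ and $P=\Delta+\kappa^2$. A *solution* is a function $u$ with $Pu=0$. Put
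$$p(\zeta)=\zeta\cdot\zeta+\kappa^2,\qquad V=\{\zeta=\eta+i\xi\in\mathbb C^d:p(\zeta)=0\},\qquad e_\zeta(x)=e^{\zeta\cdot x}.$$
The solutions $e_\zeta$, $\zeta\in V$, are the *evanescent plane waves* (EPWs). Those with $\eta=0$ are the propagative plane waves.

In finite precision, an expansion in such functions is useful only if its coefficients are moderate [AH]. Galante, Després and Parolin [GDP] name the construction of EPW sets with provable accuracy and stability as a key challenge for Trefftz methods.

### Previous results

- Propagative waves approximate solutions at high rates [MHP]. They give root-exponential convergence on polygons at fixed $\kappa$ [HMP]. However, they can require exponentially large coefficients [PHM, Thm. 4.3].
- On the disk [PHM, Thm. 6.7] and the three-dimensional ball [GMP, Thm. 3.9], every $H^1$ solution is a continuous superposition of EPWs with bounded density. The stability of the discrete sets proposed there is supported numerically. The 2026 note [MGP] lists both general domains and discrete spaces as open.
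- [GDP] proves discrete estimates on planar Cartesian meshes of size $h$, for nonresonant $\kappa$. For $H^2$ solutions, the $H^1$ rate is $N^{-1/2}$ with $N$ functions per edge. The high-frequency results hold along special sequences of wavenumbers, and the coefficient bound for analytic solutions contains $e^{\kappa h}$. These estimates concern best approximation only.
- Ehrenpreis's fundamental principle [Eh] gives exponential representations on convex sets, without the norm control needed here. For holomorphic functions on planar convex domains, a sharp $L^2$ theory is due to Isaev and Yulmukhametov [IY].

### New results

Let $B_t$ be the open ball of radius $t$ about $0$. After translation and scaling, a bounded open convex set $K$ satisfies $B_\rho\subset K\subset B_1$. Write $K_\sigma=K+B_\sigma$ and
$$\|u\|_s^2=k^{2s}\|u\|_{L^2(K)}^2+\|u\|_{H^s(K)}^2,\qquad \varphi_\zeta=e_\zeta/\|e_\zeta\|_1 .$$
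Coefficient vectors carry the Euclidean norm $|c|$. Unless stated otherwise, constants depend only on $d$, $\rho$ and the Sobolev indices. In particular, **they do not depend on $\kappa$ or on the number of waves**.

**Theorem 1 (stable approximation).** For every $n\ge k$ there are distinct $\zeta_1,\dots,\zeta_N\in V$, with $N\le Cn^{d-1}$ and $|\zeta_j|\le Cn\log(2n)$, such that $Tc=\sum_jc_j\varphi_{\zeta_j}$ has the following properties.

(a) For every $s\ge1$ and every solution $u\in H^s(K)$ there is $c\in\mathbb C^N$ with
$$|c|\le C\|u\|_1,\qquad \|u-Tc\|_r\le Cn^{r-s}\|u\|_s\quad(0\le r<s).$$
Moreover $\|u-Tc\|_1\to0$ as $n\to\infty$, even when $s=1$.

(b) For every $\sigma\in(0,1]$ and every solution $u\in L^2(K_\sigma)$ there is $c\in\mathbb C^N$ with
$$|c|\le C_\sigma k\|u\|_{L^2(K_\sigma)},\qquad \|u-Tc\|_r\le C_\sigma e^{-\sigma n/5}\|u\|_{L^2(K_\sigma)}\quad(r\ge0).$$

The waves depend only on $K$, $\kappa$ and $n$. Up to a constant, the coefficient bound in (a) is that of an orthonormal basis.

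**Theorem 2 (Herglotz representation).** Let $D$ be open and convex, with $B_\rho\subset D\subset B_2$. There is a nonatomic positive measure $\mu$ on $V$ with
$$\mu\{|\eta|\le\Lambda\}\le C(k+\Lambda)^{d-1}\qquad(\Lambda\ge0)\tag{1}$$
such that every solution $u\in L^2(D)$ can be written as
$$u=\int_V a(\zeta)\frac{e_\zeta}{\|e_\zeta\|_{L^2(D)}}\,d\mu(\zeta),\qquad \|a\|_{L^2(\mu)}\le C\|u\|_{L^2(D)} .$$
The integral converges absolutely and locally uniformly in $D$.

**Theorem 3 (sharpness).**

(a) There is $c_0>0$ with the following property. If $n\ge k$, $s\ge1$, and $W\subset H^1(K)$ is any subspace with $\dim W\le c_0n^{d-1}$, then some smooth solution $u\ne0$ satisfies
$$\inf_{w\in W}\|u-w\|_1\ge C^{-1}n^{1-s}\|u\|_s.$$

(b) Let $\Omega$ be a bounded nonconvex Lipschitz domain. There are a solution $u$ in a neighbourhood of $\overline\Omega$ and constants $C,\beta>0$, depending on $\Omega$ and $\kappa$, such that
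$$\Big\|u-\sum_j c_j\phi_j\Big\|_{L^2(\Omega)}\ge C^{-1}\Big(1+\sum_j|c_j|\Big)^{-\beta}$$
for every finite sum in which each $\phi_j$ is a multiple of an EPW with $\|\phi_j\|_{L^2(\Omega)}\le1$.

Thus the $H^1$ rate and the threshold $N\asymp k^{d-1}$ in Theorem 1 are optimal. Among bounded Lipschitz domains, spectral convergence with polynomially bounded coefficients characterizes the convex ones.

Theorem 4 in Section 6 gives error estimates for a complete numerical method, at every $\kappa\ge1$.

**Scope.** Our waves are selected greedily from an explicit measure. We do not analyse the particular random sampling recipes of [PHM, GMP]. Theorem 2 extends the stability half of their frame theorems, namely the lower frame bound. We claim no upper frame bound.

## 2. Proof of Theorem 2

We cover $D$ by Macbeath regions, as in [ELR]. To each region we attach a decay vector, which up to a factor is the gradient of the universal barrier of [NN]. We invert $P$ locally by averaged Faddeev-type fundamental solutions, in the spirit of [Hö, §7.3]. The differences between neighbouring inverses are superpositions of EPWs.

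### 2.1. Geometry

For $x\in D$ let $\delta(x)=\operatorname{dist}(x,\partial D)$. Let $\eta_x$ be the centroid of the polar body
$$D_x^\circ=\{q:q\cdot(z-x)\le1\text{ for all }z\in D\}.$$
The norm $|w|_x=\max_{q\in D_x^\circ}|q\cdot w|$ has open unit ball $M_x=(D-x)\cap(x-D)$. It satisfies $|w|/2\le|w|_x\le|w|/\delta(x)$. Denote the dual norm by $|\cdot|_x^*$, and put
$$b=\frac1{2d+2},\qquad Q_x=\{\eta:|\eta-\eta_x|_x^*\le b\}.$$

**Lemma 5.** Every $\eta\in Q_x$ satisfies $|\eta|_x^*\le2$, $|\eta|\le2/\delta(x)$, and
$$\eta\cdot(z-x)\le2-b|z-x|_x\qquad(z\in D).\tag{2}$$
If $\delta(x)\le\delta_0:=b\rho/6$, then also $|\eta|\gtrsim1/\delta(x)$.

*Proof.* The first two bounds follow from $|\eta_x|_x^*\le1$.

By Minkowski's centroid inequality, $\eta_x-(q-\eta_x)/d\in D_x^\circ$ for every $q\in D_x^\circ$. For $w=z-x$ this gives $-q\cdot w\le d-(d+1)\eta_x\cdot w$. Also $q\cdot w\le1$ and $\eta_x\cdot w\le1$. Hence
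$$|w|_x\le d+2-(d+1)\eta_x\cdot w.$$
So $\eta_x\cdot w\le2-2b|w|_x$, which implies (2).

Let $\omega$ be an outward unit normal at a boundary point nearest to $x$. Then $\omega/\delta(x)\in D_x^\circ$ and $\omega\cdot x\ge\rho-\delta(x)$. Thus $|x|_x\ge\rho/\delta(x)-1$. Taking $z=0$ in (2) gives $2|\eta|\ge b\rho/\delta(x)-3$. ∎

If $|y-x|_x\le t\le1/2$, convexity gives
$$(1-t)(D-x)\subset D-y\subset(1+t)(D-x).$$
So the norms at $x$ and $y$ agree up to factors $1+O(t)$, and so do $\delta(x)$ and $\delta(y)$. Taking polars shows that the uniform probability measures on $D_x^\circ$ and $D_y^\circ$ differ by $O(t)$ in total variation. Hence $|\eta_y-\eta_x|_x^*\lesssim t$.

Fix a small $t=t(d)$. Choose a maximal family of points $x_j\in D$ such that the sets $x_j+tM_{x_j}$ are disjoint. We replace the subscript $x_j$ by $j$, and set
$$\lambda_j=1/\delta(x_j),\qquad U_j=x_j+4tM_j.$$
Write $j\sim l$ if $U_j\cap U_l\ne\emptyset$. For small $t$, the preceding comparisons give three facts.

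- By maximality, the sets $x_j+3tM_j$ cover $D$.
- If $j\sim l$, then $M_l\subset2M_j$ and $|\eta_l-\eta_j|_j^*\le b/2$.
- By volume comparison, each $j$ has $O(1)$ neighbours.

By John's theorem there are positive definite symmetric matrices $A_j$ with $|A_jw|\asymp|w|_j$. Put $m_j=1/\det A_j$. Then
$$|A_j^{-1}\eta|\asymp|\eta|_j^*,\qquad \|A_j\|\lesssim\lambda_j,\qquad |M_j|\asymp m_j\asymp|Q_j|^{-1}.$$
Normalizing bump functions gives a partition of unity $\chi_j\in C_c^\infty(U_j)$ on $D$. Its derivatives of order at most two are uniformly bounded in the coordinates $A_j(x-x_j)$.

Finally, integrating (2) gives
$$\|e_\zeta\|_{L^2(D)}\lesssim m_j^{1/2}e^{\eta\cdot x_j}\qquad(\eta\in Q_j).\tag{3}$$

### 2.2. The measure

On $V$ we have $\nabla p=2\zeta\ne0$. So $dS=\boldsymbol\delta(p(\zeta))\,d\eta\,d\xi$ is a smooth positive measure on $V$, where $\boldsymbol\delta$ is the Dirac mass at $0\in\mathbb C$. Since $p=|\eta|^2+\kappa^2-|\xi|^2+2i\eta\cdot\xi$, polar coordinates in $\xi$ give
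$$\int_VF\,dS=\frac14\int_{\mathbb S^{d-1}}\int_{\omega^\perp}F(\eta+iR\omega)R^{d-3}\,d\eta\,d\omega,\qquad R=\sqrt{\kappa^2+|\eta|^2}.\tag{4}$$
Define
$$d\mu_j=m_j^2\,|A_j\zeta|\,\big(|A_j\zeta|+\lambda_j^2\big)\,\mathbf 1_{Q_j}(\eta)\,dS,\qquad\mu=\sum_j\mu_j .$$

**Lemma 6.** For $\Lambda\ge1$ we have $\sum_{\lambda_j\le\Lambda}\mu_j(V)\lesssim(\kappa+\Lambda)^{d-1}$. Consequently (1) holds.

*Proof.* On the support of $\mu_j$,
$$|A_j\zeta|\lesssim\lambda_j|\eta|+R|\omega|_j\lesssim\lambda_jR,\qquad|\eta|\le\min(R,2\lambda_j).$$
Thus $|A_j\zeta|(|A_j\zeta|+\lambda_j^2)\lesssim\lambda_j^3R+R^2|\omega|_j^2$.

We use two bounds on the sections of $Q_j$. The first is
$$\int_{\mathbb S^{d-1}}|Q_j\cap\omega^\perp|\,d\omega=C\int_{Q_j}\frac{d\eta}{|\eta|}\lesssim\frac1{m_j\lambda_j}.$$
If $\delta(x_j)\le\delta_0$, this follows from Lemma 5. Otherwise $m_j\asymp\lambda_j\asymp1$, and it follows from the local integrability of $1/|\eta|$. The second is
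$$|Q_j\cap\omega^\perp|\lesssim(m_j|\omega|_j)^{-1},$$
which holds because the convex body $Q_j$ has width $2b|\omega|_j$ in direction $\omega$.

For $\lambda_j\le\Lambda$, formula (4) therefore yields
$$\mu_j(V)\lesssim(\kappa+\Lambda)^{d-2}m_j\lambda_j^2+(\kappa+\Lambda)^{d-1}\int_{\{\omega:\,Q_j\cap\omega^\perp\ne\emptyset\}}m_j|\omega|_j\,d\omega .$$

For the first term, disjointness of the sets $x_j+tM_j$ and the bound $|\{\delta<\tau\}|\lesssim\tau$ give
$$\sum_{\lambda_j\le\Lambda}m_j\lambda_j^2\lesssim\int_{\{\delta\ge1/(2\Lambda)\}}\delta(x)^{-2}dx\lesssim\Lambda .$$

For the second term, fix $\omega$, and let $\ell(x)$ be the length of the chord $D\cap(x+\mathbb R\omega)$. Suppose that $\eta\in Q_j\cap\omega^\perp$ and $x\in x_j+tM_j$. Every $z$ on the chord through $x$ satisfies $\eta\cdot(z-x_j)=\eta\cdot(x-x_j)\ge-2$. By (2), $|z-x_j|_j\le4/b$. Hence $\ell(x)|\omega|_j\le8/b$, and
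$$\sum_{j:\,Q_j\cap\omega^\perp\ne\emptyset}m_j|\omega|_j\lesssim\int_D\frac{dx}{\ell(x)}=|\operatorname{proj}_{\omega^\perp}D|\lesssim1 .$$

This proves the first claim. It implies (1), because $\lambda_j\lesssim1+|\eta|$ on $Q_j$. ∎

**Lemma 7.** For $h\in L^2(U_j)$, the function $H(\zeta)=\int h(y)e^{-\zeta\cdot(y-x_j)}dy$ satisfies
$$\int|H|^2d\mu_j\lesssim m_j\|h\|_{L^2}^2.$$

*Proof.* Use the coordinates $\zeta=A_jw$, and put $p_j(w)=p(A_jw)$. We claim that $\mu_j$ has bounded mass on every unit ball in $w\in\mathbb C^d$.

Since $\nabla p_j=2A_j\zeta$,
$$m_j^2|A_j\zeta|^2dS=\tfrac14\sum_{a=1}^d|\partial_ap_j|^2\,\boldsymbol\delta(p_j)\,dw,$$
where $dw$ is Lebesgue measure on $\mathbb C^d$. With the other variables fixed, the $a$-th term counts the simple roots of a quadratic polynomial in $w_a$. There are at most two. So this measure has bounded mass on unit balls.

It remains to handle the term $\lambda_j^2$ in the definition of $\mu_j$.

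- If $\delta(x_j)\le\delta_0$, then $\lambda_j^2\lesssim|\eta|^2\le|\eta|_j^*|\eta|_j\lesssim|A_j\zeta|$.
- If $\delta(x_j)>\delta_0$ and $\kappa\ge1$, then $\lambda_j^2\lesssim1\le|\zeta|\lesssim|A_j\zeta|$.
- If $\delta(x_j)>\delta_0$ and $\kappa<1$, then $\mu_j(V)\lesssim1$ by Lemma 6.

This proves the claim. The submean inequality for holomorphic functions, followed by Plancherel's theorem in $\operatorname{Im}w$, now gives
$$\int|H|^2d\mu_j\lesssim\int_{|\operatorname{Re}w|\le C}|H(A_jw)|^2dw\lesssim m_j\|h\|_{L^2}^2 .\qquad∎$$

### 2.3. The representation

Fix $g\in C_c^\infty(D)$ and put $F(\zeta)=\int ge_\zeta$. We shall prove
$$\Big|\int_Dug\Big|\lesssim\|u\|_{L^2(D)}\Big(\int_V\frac{|F(\zeta)|^2}{\|e_\zeta\|^2_{L^2(D)}}\,d\mu\Big)^{1/2}.\tag{5}$$

**Local inverses.** Choose smooth probability densities $\psi_j\lesssim m_j$ supported in $\{|\eta-\eta_j|_j^*\le b/4\}$. If $l\sim j$, then $\operatorname{supp}\psi_l\subset Q_j$. For $f\in C_c^\infty(\mathbb R^d)$ put
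$$\tilde f(\zeta)=\int f e_{-\zeta},\qquad G_j(f)=(2\pi)^{-d}\int_{\mathbb C^d}\psi_j(\eta)\frac{\tilde f(\zeta)F(\zeta)}{p(\zeta)}\,d\eta\,d\xi .$$

The function $1/|p|$ has uniformly bounded integrals over unit balls. To see this, write $\zeta_\pm=\zeta_1\pm i\zeta_2$, so that $p-\zeta_+\zeta_-$ is independent of $\zeta_\pm$. Integration over a disc in $\zeta_+$ gives $O(1/|\zeta_-|)$, which is locally integrable.

So $G_j$ is well defined. Parseval's identity gives $G_j(Pv)=\int vg$ for $v\in C_c^\infty(\mathbb R^d)$.

**An antisymmetric decomposition.** The solution $u$ is smooth in $D$. Put
$$f_j=P(\chi_ju),\qquad f_{jl}=\chi_lf_j-\chi_jf_l=-f_{lj}.$$
Since $\sum_lf_l=Pu=0$, we have $\sum_lf_{jl}=f_j$. With $Z=\chi_l\nabla\chi_j-\chi_j\nabla\chi_l$, direct calculation gives
$$f_{jl}=2\operatorname{div}(uZ)-u\operatorname{div}Z,\qquad|A_j^{-1}Z|\lesssim1,\qquad|\operatorname{div}Z|\lesssim\lambda_j^2 .\tag{6}$$
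Apply Lemma 7 to $\lambda_j^{-2}u\operatorname{div}Z$ and to the components of $uA_j^{-1}Z$. This gives functions $H_{jl}\ge0$ with
$$|\tilde f_{jl}(\zeta)|\le(|A_j\zeta|+\lambda_j^2)e^{-\eta\cdot x_j}H_{jl}(\zeta),\qquad\int H_{jl}^2\,d\mu_j\lesssim m_j\|u\|^2_{L^2(U_j)} .\tag{7}$$

For $\eta\in Q_j$, (6) also gives $|\tilde f_{jl}|e^{\eta\cdot x_j}\lesssim(1+|\zeta|)^3\|u\|_{L^1(U_j)}$. Integration by parts and (2) give $|F|e^{-\eta\cdot x_j}\le C_{g,M}(1+|\zeta|)^{-M}$ for every $M$. Hence $|G_j(f_{jl})|\le C_g\|u\|_{L^1(U_j)}$. The following sums therefore converge absolutely:
$$\int ug=\sum_jG_j(f_j)=\sum_{j\sim l}G_j(f_{jl})=\frac12\sum_{j\sim l}(G_j-G_l)(f_{jl}).\tag{8}$$

**Each difference is an integral over $V$.** For $j\sim l$ define
$$Y(\eta)=-\int_0^1\!\!\int_{\mathbb R^d}q\,\psi_j(\eta+(1-\tau)q)\,\psi_l(\eta-\tau q)\,dq\,d\tau .$$
This smooth vector field is supported in the convex set $Q_j$, and $|A_j^{-1}Y|\lesssim m_j$. On the product of the two densities, $-q\cdot\nabla_\eta$ acts as $\partial_\tau$. So $\operatorname{div}Y=\psi_j-\psi_l$.

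We have $\partial_{\eta_a}Y_a=2\partial_{\bar\zeta_a}Y_a$ and $\partial_{\bar\zeta_a}(1/p)=2\pi\bar\zeta_a\boldsymbol\delta(p)$. The function $\tilde f_{jl}F$ is entire and decreases rapidly in $\xi$. Integration by parts gives
$$(G_j-G_l)(f_{jl})=-\frac{4\pi}{(2\pi)^d}\int_V(Y\cdot\bar\zeta)\,\tilde f_{jl}\,F\,dS .$$
Now $|Y\cdot\bar\zeta|\lesssim m_j|A_j\zeta|\mathbf 1_{Q_j}(\eta)$. By (7), (3) and Cauchy–Schwarz,
$$|(G_j-G_l)(f_{jl})|\lesssim\frac1{m_j}\int H_{jl}|F|e^{-\eta\cdot x_j}d\mu_j\lesssim\|u\|_{L^2(U_j)}\Big(\int\frac{|F|^2}{\|e_\zeta\|_{L^2(D)}^2}d\mu_j\Big)^{1/2}.$$
Summing in (8) and using bounded overlap proves (5).

**Conclusion.** If $\delta(x)\ge\tau$, then $D$ contains a ball of radius $\tau/4$ on which $\eta\cdot(z-x)\ge\tau|\eta|/2$. Hence
$$|e_\zeta(x)|/\|e_\zeta\|_{L^2(D)}\lesssim\tau^{-d/2}e^{-\tau|\eta|/2}.$$
By (1), the right side belongs to $L^2(\mu)$.

By (5), the map $F/\|e_\zeta\|_{L^2(D)}\mapsto\int ug$ is a well-defined bounded functional on a subspace of $L^2(\mu)$. The Hahn–Banach and Riesz theorems represent it by a density $a$ with $\|a\|_{L^2(\mu)}\lesssim\|u\|_{L^2(D)}$. Fubini's theorem gives the formula for $u$, with the stated convergence. This proves Theorem 2. ∎

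## 3. Splitting a solution into extendable pieces

Rescaled interior elliptic estimates and interpolation show that every solution $v$ on $K_\sigma$ satisfies
$$\|v\|_r\lesssim\sigma^{-r}\|v\|_{L^2(K_\sigma)}\qquad(0<\sigma\le1/k,\ r\ge0).\tag{9}$$

**Lemma 8.** Let $0<\sigma\le1/k$, and let $f\in L^2(K_\sigma)$ be supported within distance $\sigma$ of $\partial K$. Then there is $v$ with $Pv=f$ in $K_\sigma$ and $\|v\|_{L^2(K_\sigma)}\lesssim\sigma^2\|f\|_{L^2(K_\sigma)}$.

*Proof.* For $\xi\in\mathbb R^{d-1}$ let $\gamma=(|\xi|^2-\kappa^2\sigma^2)^{1/2}$. Let $\theta$ be a smooth cutoff equal to $1$ for $|\xi|\le2$ and to $0$ for $|\xi|\ge3$. Define $E(z',t)$ as the inverse Fourier transform in $\xi$ of
$$\theta(\xi)\mathbf 1_{t>0}\frac{\sinh\gamma t}{\gamma}-(1-\theta(\xi))\frac{e^{-\gamma|t|}}{2\gamma}.$$
Applying $\partial_t^2-\gamma^2$ to this expression gives the Dirac mass at $t=0$. So $E$ is a fundamental solution of $\Delta+\kappa^2\sigma^2$.

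The first term is smooth and compactly supported in $\xi$, and vanishes for $t<0$. On the support of the second, $\gamma\asymp|\xi|$, and its $\xi$-derivatives of order $q$ are $O(|\xi|^{-1-q}e^{-|t||\xi|/2})$. These bounds are uniform for $\kappa\sigma\le1$. Dyadic decomposition in $\xi$ and integration by parts give, for $z=(z',t)$ with $t\le3$,
$$|E(z)|\lesssim\Psi(z):=\sum_{m\ge0}2^{m(d-2)}(1+2^m|z|)^{-d-1},\qquad\Psi\in L^1(\mathbb R^d).$$

Fix a finite $\sigma$-net of $\partial K$. To each $y\in\operatorname{supp}f$ assign, measurably, an outward unit normal $\omega(y)$ at a net point within $2\sigma$ of $y$. By convexity, $\omega(y)\cdot(x-y)\le3\sigma$ for all $x\in K_\sigma$. Let $E_\omega$ be $E$ rotated so that its $t$-axis points along $\omega$. Then
$$v(x)=\int_{K_\sigma}\sigma^{2-d}E_{\omega(y)}\Big(\frac{x-y}\sigma\Big)f(y)\,dy$$
solves $Pv=f$ in $K_\sigma$. Young's inequality with the majorant $\Psi$ gives the bound. ∎

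For $m\in\mathbb Z$ put $\sigma_m=2^{-m}/k$.

**Lemma 9.** Let $u\in H^s(K)$ be a solution, with $s\ge1$. There are solutions $u_m$ on $K_{\sigma_m}$, $m\ge0$, such that $u=\sum u_m$ in $H^1(K)$. Their norms $\alpha_m=\|u_m\|_{L^2(K_{\sigma_m})}$ satisfy
$$\sum_{m\ge0}\sigma_m^{-2}\alpha_m^2\lesssim\|u\|_1^2,\qquad\alpha_m\lesssim\sigma_m^s\|u\|_s .\tag{10}$$

*Proof.* Write $\langle\xi\rangle=(k^2+|\xi|^2)^{1/2}$. Let $w$ be Stein's extension of $u$ to $\mathbb R^d$. Then $\|\langle\xi\rangle^r\hat w\|_{L^2}\lesssim\|u\|_r$ for $0\le r\le s$. The distribution $f=Pw$ vanishes in $K$.

Fix an integer $q>\max(s,2)$ and a mollifier $\vartheta\in C_c^\infty(B_1)$ with $\hat\vartheta(\xi)=1+O(|\xi|^q)$. Put $w_m=\vartheta_{\sigma_m}*w$ for $m\ge0$. In $K_{\sigma_m}$, the function $Pw_m=\vartheta_{\sigma_m}*f$ is supported within $\sigma_m$ of $\partial K$. Lemma 8 gives $v_m$ such that $w_m-v_m$ is a solution on $K_{\sigma_m}$ and
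$$\|v_m\|_{L^2(K_{\sigma_m})}\lesssim\beta_m:=\sigma_m^2\|Pw_m\|_{L^2(K_{\sigma_m})}.$$
Set $u_m=(w_m-v_m)-(w_{m-1}-v_{m-1})$, with $w_{-1}=v_{-1}=0$. It suffices to prove (10) for the two sequences $\|w_m-w_{m-1}\|_{L^2}$ and $\beta_m$.

The Fourier multiplier taking $w$ to $w_m-w_{m-1}$ is $O(\min(1,\sigma_m\langle\xi\rangle)^q)$. The one taking $w$ to $\sigma_m^2Pw_m$ is $O(\min(1,\sigma_m\langle\xi\rangle)^2)$. Also
$$\sum_m\sigma_m^{-2}\min(1,\sigma_m\langle\xi\rangle)^4\lesssim\langle\xi\rangle^2.$$
Plancherel's theorem thus gives everything except $\beta_m\lesssim\sigma_m^s\|u\|_s$ for $s>2$.

For that bound, it is enough to show
$$\|f\|_{L^2(K_{2\sigma})}\lesssim\sigma^{s-2}\|f\|_{H^{s-2}(\mathbb R^d)},\tag{11}$$
because $\|f\|_{H^{s-2}}\lesssim\|u\|_s$. We may assume $\sigma\le\rho/(3q)$. Write $x\in K_{2\sigma}$ as $x_0+e$, with $x_0\in K$ and $|e|<2\sigma$. From a fixed finite $1$-net of $B_{3/\rho}$, choose $h$ with $|h+3x_0/\rho|\le1$. For $1\le j\le q$,
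$$x+j\sigma h\in(1-3j\sigma/\rho)K+B_{3j\sigma}\subset K.$$
Thus $|f(x)|=|\Delta_{\sigma h}^qf(x)|$, where $\Delta^q_{\sigma h}$ is the $q$-th forward difference. Plancherel's theorem gives $\|\Delta^q_{\sigma h}f\|_{L^2}\lesssim\sigma^{s-2}\|f\|_{H^{s-2}}$. Summing over the net proves (11), and hence (10).

The partial sums $w_m-v_m$ tend to $u$ in $L^2(K)$. To obtain convergence in $H^1(K)$, take Stein's extensions of the functions $u_m|_K$ and use the inner product with Fourier weight $\langle\xi\rangle^2$. By (9) with $r=2$, the product of the terms with indices $m\le l$ is
$$O(\sigma_m^{-2}\alpha_m\alpha_l)=O\big(2^{m-l}(\alpha_m/\sigma_m)(\alpha_l/\sigma_l)\big).$$
By (10), the series is Cauchy in $H^1(K)$. ∎

## 4. Proof of Theorem 1

### 4.1. Selecting finitely many waves

The next lemma is an equal-weight form of the lower barrier argument of Batson, Spielman and Srivastava [BSS]. Related variants appear in [BSU, CDKU]. We write $\phi\otimes\phi$ for the operator $\langle\cdot,\phi\rangle\phi$.

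**Lemma 10.** Let $X$ be a separable Hilbert space, $\nu$ a nonatomic measure on $V$, and $\zeta\mapsto\phi_\zeta\in X$ a square-integrable map. Put $S=\int\phi_\zeta\otimes\phi_\zeta\,d\nu$. Suppose that $\epsilon>0$ and $M\in\mathbb N$ satisfy
$$\nu(V)\le M,\qquad\operatorname{tr}S(S+\epsilon^2)^{-1}\le M.$$
Then there are at most $6M$ distinct points $\zeta_j\in\operatorname{supp}\nu$ with the following property. For every $a\in L^2(\nu)$ there is $c$ with
$$|c|\le\|a\|_{L^2(\nu)},\qquad\Big\|\int a\phi_\zeta\,d\nu-\sum_j c_j\phi_{\zeta_j}\Big\|_X\le\epsilon\|a\|_{L^2(\nu)}.$$

*Proof.* Assume $S\ne0$. For a positive invertible operator $A$, put $\Phi(A)=\operatorname{tr}SA^{-1}$.

Suppose $\Phi(A)\le M$. Then $S\le MA$. So $B=A-S/(3M)$ satisfies $\frac23A\le B\le A$ and $\Phi(B)\le3M/2$. With $\tau=\operatorname{tr}(SB^{-1}SB^{-1})>0$, the resolvent identity gives
$$\Phi(B)-\Phi(A)\le\tau/(3M).$$
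On the other hand,
$$\int\langle B^{-1}SB^{-1}\phi_\zeta,\phi_\zeta\rangle\,d\nu=\tau,\qquad\int\big(1+\langle B^{-1}\phi_\zeta,\phi_\zeta\rangle\big)d\nu\le\frac{5M}2 .$$
So for $\zeta$ in a set of positive measure, the Sherman–Morrison formula gives
$$\Phi(B)-\Phi(B+\phi_\zeta\otimes\phi_\zeta)=\frac{\langle B^{-1}SB^{-1}\phi_\zeta,\phi_\zeta\rangle}{1+\langle B^{-1}\phi_\zeta,\phi_\zeta\rangle}\ge\frac\tau{3M}.$$
Choose such a point that has not been used before, and replace $A$ by $B+\phi_\zeta\otimes\phi_\zeta$. The new operator is positive and invertible, and again satisfies $\Phi\le M$.

Start from $A=S+\epsilon^2$ and take $6M$ steps. Positivity of the final operator means that
$$S\le\epsilon^2+\sum_j\phi_{\zeta_j}\otimes\phi_{\zeta_j}.$$
By Douglas's factorization lemma, the map $a\mapsto\int a\phi_\zeta\,d\nu$ is a contraction $a\mapsto(c,w)$ followed by $(c,w)\mapsto\sum c_j\phi_{\zeta_j}+\epsilon w$. This is the assertion. ∎

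### 4.2. One set of waves for all scales

Fix $n\ge k$. Let $X=L^2(K_{1/(4n)})$ and $I=\{m\in\mathbb Z:1/n\le\sigma_m\le1\}$. For $m\in I$, let $\mu^{(m)}$ be the measure of Theorem 2 for $D=K_{\sigma_m}$. Put
$$L_m=k+\sigma_m^{-1}\le2n,\qquad d\nu_m=\frac{\|e_\zeta\|_1^2}{L_m^2\|e_\zeta\|^2_{L^2(K_{\sigma_m})}}\,d\mu^{(m)} .$$
By Theorem 2, every solution $v_m\in L^2(K_{\sigma_m})$ has the form
$$v_m=\int a_m\varphi_\zeta\,d\nu_m,\qquad\|a_m\|_{L^2(\nu_m)}\lesssim L_m\|v_m\|_{L^2(K_{\sigma_m})}.\tag{12}$$

Translation in the direction of $\eta$ shows, with $K_0=K$, that
$$\|e_\zeta\|_{L^2(K_{\sigma'})}\le e^{-(\sigma-\sigma')|\eta|}\|e_\zeta\|_{L^2(K_\sigma)}\qquad(0\le\sigma'\le\sigma).$$
Also $\|e_\zeta\|_1\asymp(k+|\eta|)\|e_\zeta\|_{L^2(K)}$. Summing (1) over shells in $|\eta|$ of width $1/\sigma_m$ gives $\nu_m(V)\lesssim L_m^{d-1}$. For $\Lambda\ge n$, we use shells of width $\Lambda$ and the inequality $\sigma_m-1/(4n)\ge3\sigma_m/4$. This gives
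$$\int_{|\eta|>\Lambda}\big(1+n^2\|\varphi_\zeta\|_X^2\big)d\nu_m\lesssim\Lambda^{d-1}(\sigma_m\Lambda)^2e^{-3\sigma_m\Lambda/2}.\tag{13}$$

Set $t_m=1$ for $m\ge0$ and $t_m=\sigma_m$ for $m<0$. Define
$$\nu^{\rm lo}=\sum_{m\in I}t_m\,\nu_m|_{\{|\eta|\le n\}},\qquad\nu^{\rm hi}=\sum_{m\in I}t_me^{\sigma_mn}\,\nu_m|_{\{|\eta|>n\}} .$$

**Low frequencies.** Summing geometric series gives $\nu^{\rm lo}(V)\lesssim n^{d-1}$. On the support of $\nu^{\rm lo}$ we have $|\zeta|\le2n$. Moreover $\|e_\zeta\|_1\ge\|e_\zeta\|_{L^2(B_\rho)}\gtrsim1$. So for $q=\lceil Cn\rceil$ with $C$ large, the Taylor polynomial
$$\|e_\zeta\|_1^{-1}\sum_{j\le q}(\zeta\cdot x)^j/j!$$
approximates $\varphi_\zeta$ in $X$ to within $\epsilon=e^{-n}/n$.

On $V$, the equation $p(\zeta)=0$ eliminates all powers of $\zeta_d$ above the first. These Taylor polynomials therefore lie in a fixed space $W\subset X$ with $\dim W\le2(q+1)^{d-1}$. Let $S$ be the operator of Lemma 10 for $\nu^{\rm lo}$. Computing the trace on $W$ and on $W^\perp$ gives
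$$\operatorname{tr}S(S+\epsilon^2)^{-1}\le\dim W+\epsilon^{-2}\int\operatorname{dist}_X(\varphi_\zeta,W)^2d\nu^{\rm lo}\lesssim n^{d-1}.$$
Lemma 10 selects $O(n^{d-1})$ waves for $\nu^{\rm lo}$, with tolerance $e^{-n}/n$.

**High frequencies.** Summing (13) over the dyadic scales $\sigma_m\ge1/n$ gives
$$\int_{|\eta|>\Lambda}\big(1+n^2\|\varphi_\zeta\|_X^2\big)d\nu^{\rm hi}\lesssim\Lambda^{d-1}e^{-\Lambda/(4n)}\qquad(\Lambda\ge n).\tag{14}$$
Take $\Lambda_*=Cn\log(2n)$, with $C$ so large that the right side at $\Lambda_*$ is $O(1)$. By Cauchy–Schwarz, discarding the region $|\eta|>\Lambda_*$ changes $\int a\varphi_\zeta\,d\nu^{\rm hi}$ by $O(\|a\|_{L^2(\nu^{\rm hi})}/n)$ in $X$.

For the remaining measure, (14) with $\Lambda=n$ bounds both its mass and $n^2\operatorname{tr}S$ by $Cn^{d-1}$. Lemma 10 selects $O(n^{d-1})$ further waves, with tolerance $1/n$.

**The union.** These two selections form the set in Theorem 1. The bounds on $N$ and $|\zeta_j|$ hold by construction.

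If $\nu=\sum\tau_m\nu_m'$ with $\tau_m>0$, then Cauchy–Schwarz shows that $\sum a_m\nu_m'=a\nu$ with
$$\|a\|_{L^2(\nu)}^2\le\sum\tau_m^{-1}\|a_m\|^2_{L^2(\nu_m')}.$$
Apply this to the low and high parts of (12), and use $L_m\le2n$. For any solutions $v_m\in L^2(K_{\sigma_m})$, $m\in I$, we obtain $c$ with
$$|c|^2\lesssim\sum_{m\in I}\frac{L_m^2}{t_m}\|v_m\|^2_{L^2(K_{\sigma_m})},\qquad
\Big\|\sum_{m\in I}v_m-Tc\Big\|_r^2\lesssim n^{2r}\sum_{m\in I}\frac{e^{-\sigma_mn}}{t_m}\|v_m\|^2_{L^2(K_{\sigma_m})}.\tag{15}$$
Here (9) was used to pass from the norm of $X$ to $\|\cdot\|_r$.

### 4.3. Conclusion

(a) In (15) take $v_m=u_m$ from Lemma 9 for $m\ge0$, and $v_m=0$ for $m<0$. For $m\ge0$ we have $L_m\le2/\sigma_m$, so (10) gives $|c|\lesssim\|u\|_1$. By (15), (9) and (10),
$$\|u-Tc\|_r\lesssim\Big[n^r\Big(\sum_{\sigma_m\ge1/n}e^{-\sigma_mn}\sigma_m^{2s}\Big)^{1/2}+\sum_{\sigma_m<1/n}\sigma_m^{s-r}\Big]\|u\|_s\lesssim n^{r-s}\|u\|_s .$$

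For $r=s=1$, the squared error in (15) is at most
$$C\sum_{m\ge0}(n\sigma_m)^2e^{-n\sigma_m}(\alpha_m/\sigma_m)^2.$$
This tends to $0$ as $n\to\infty$, by dominated convergence. The omitted terms $\sum_{\sigma_m<1/n}u_m$ tend to $0$ in $H^1(K)$ by Lemma 9.

(b) If $\sigma\ge2/n$, choose $m\in I$ with $\sigma/2<\sigma_m\le\sigma$. Apply (15) with the single term $v_m=u$. The claim follows from $t_m\ge\sigma/2$, $L_m\le C_\sigma k$ and $n^re^{-\sigma n/4}\le C_\sigma e^{-\sigma n/5}$.

If $\sigma<2/n$, then $k\le n<2/\sigma$. In this case $c=0$ works, by (9) at scale $\sigma/2$. ∎

## 5. Proof of Theorem 3

(a) Let $A$ be a large constant. Choose $M\ge1$ points $y_l\in\partial K$ that are $A/n$-separated, with $M\gtrsim(n/A)^{d-1}$. Such points are obtained by projecting a separated subset of $\partial B_\rho$ radially onto $\partial K$. Let $\omega_l$ be an outward unit normal at $y_l$.

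Fix a smooth radial probability density $\theta$ on $\mathbb R^{d-1}$ supported in $2<|\xi|<3$. Define the solutions
$$w_l(x)=\int_{\omega_l^\perp}\theta(\xi)\,e^{n(i\xi+\gamma\omega_l)\cdot(x-y_l)}d\xi,\qquad\gamma=\sqrt{|\xi|^2-\kappa^2/n^2}\ge\sqrt3 .$$
On $K$ we have $\omega_l\cdot(x-y_l)\le0$. Integration by parts therefore gives
$$|\partial^\alpha w_l(x)|\le C_\alpha n^{|\alpha|}(1+n|x-y_l|)^{-2d}\qquad(x\in\overline K).$$
Also $|\nabla w_l(y_l)|\ge n$. In the inner product of $\|\cdot\|_1$, it follows that
$$\|w_l\|_1^2\gtrsim n^{2-d},\qquad\sum_{j\ne l}|\langle w_j,w_l\rangle_1|\lesssim A^{-2d}n^{2-d}.$$

For large $A$, every $u=\sum a_lw_l$ thus satisfies $\|u\|_1\gtrsim n^{1-d/2}|a|$. The decay bounds also give $\|u\|_s\lesssim n^{s-d/2}|a|$, first for integers $s$ and then by interpolation.

If $c_0$ is small, then $\dim W<M$. So some such $u\ne0$ is orthogonal to $W$. Its distance from $W$ is $\|u\|_1\gtrsim n^{1-s}\|u\|_s$.

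(b) The domain $\Omega$ is the interior of its closure and is not convex. So there is a point $y\in\operatorname{conv}\Omega\setminus\overline\Omega$. Let $u$ be a fundamental solution of $P$ with pole $y$, and let $v=\sum c_j\phi_j$.

Each $|\phi_j|^2$ is a convex function. By the submean inequality, these functions are uniformly bounded on compact subsets of $\Omega$. By convexity, the same holds on compact subsets of $\operatorname{conv}\Omega$. On such sets, $|v|\le C\sum|c_j|$.

Take a cutoff $\chi$ equal to $1$ near $y$ and supported in a small ball in $\operatorname{conv}\Omega$. Take a plane wave $w$ with $w(y)=1$. Then $\int(u-v)P(\chi w)=1$, and $P(\chi w)$ is supported in a compact shell $\Sigma$ around $y$. Hence $\|u-v\|_{L^2(\Sigma)}\ge C^{-1}$.

Choose a connected open set $G\Subset\operatorname{conv}\Omega\setminus\{y\}$ containing $\Sigma$ and a ball $B\subset\Omega$. We use propagation of smallness [ARRV]: there is $\theta\in(0,1)$ such that every solution $z$ on $G$ satisfies
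$$\|z\|_{L^2(\Sigma)}\le C\|z\|_{L^2(B)}^\theta\|z\|_{L^2(G)}^{1-\theta}.$$
Taking $z=u-v$ proves the claim with $\beta=(1-\theta)/\theta$. ∎

## 6. A Trefftz method with a full error estimate

Let $\Omega$ be a bounded Lipschitz polygon or polyhedron in $\mathbb R^d$, $d\in\{2,3\}$. It need not be convex. For $\kappa\ge1$ consider the model problem of [GDP]:
$$Pu=0\ \text{ in }\Omega,\qquad\mathcal Bu:=\partial_{\mathbf n}u-i\kappa u=g\ \text{ on }\partial\Omega .$$

Partition $\Omega$ into convex polytopes. On each cell, rescaled to unit size, take a set of waves from Theorem 1. Let $v_c$ be the piecewise solution with coefficient vector $c$. We use a least-squares functional of the type introduced in [MW], with jumps across the interior faces $F$:
$$\mathcal R(v)^2=\sum_F\int_F\big(\kappa^2|[v]|^2+|[\partial_{\mathbf n}v]|^2\big)+\int_{\partial\Omega}|\mathcal Bv-g|^2 .$$
For $\tau>0$, let $c^\tau$ be the unique minimizer of $\mathcal R(v_c)^2+\tau^2|c|^2$. Put
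$$\mathcal E=\|u-v_{c^\tau}\|_{L^2(\Omega)}+\tau|c^\tau| .$$
In this section constants may also depend on $\Omega$ and on the fixed meshes and neighbourhoods below. They do not depend on $\kappa$, $n$, $J$ or $\tau$.

**Theorem 4.** There are $a,t>0$, depending only on $\Omega$, such that the following hold for all $\kappa\ge1$ and $\tau>0$.

(a) Fix a mesh and let $n\ge C\kappa$, so that there are $O(n^{d-1})$ unknowns. If $u$ is in $H^s$ on each cell and $3/2<r<s$, then, with broken norms,
$$\mathcal E\le C\kappa^a\big(n^{r-s}\|u\|_s+\tau\|u\|_1\big).$$
If $u$ extends as a solution to a fixed neighbourhood $\Omega'$ of $\overline\Omega$, then
$$\mathcal E\le C\kappa^a(e^{-n/C}+\tau)\|u\|_{L^2(\Omega')}.$$

(b) Let $d=2$. Suppose that on each side $\Gamma_l$ we have $g=\mathcal Bu_l$, where $u_l$ is a solution with $|u_l|\le1$ in a fixed neighbourhood of $\overline{\Gamma_l}$. For each integer $J\ge1$ there are a mesh and at most $C(\kappa+J^2)$ waves, independent of $g$, such that
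$$\mathcal E\le C\kappa^a\big(2^{-tJ}+\tau\sqrt J\big).$$

In (b) the functions $u_l$ are unrelated to each other. So $g$ may be discontinuous, and $u$ is in general singular at the corners. Taking $J\asymp\log(\kappa/\varepsilon)$ and $\tau=2^{-tJ}$ gives error at most $\varepsilon\in(0,1/2)$ with
$$O\big(\kappa+\log^2(1/\varepsilon)\big)\ \text{unknowns},\qquad|c^\tau|\le C\kappa^a\sqrt J .$$

*Proof.* The exponent $a$ may increase from line to line. We use two published facts.

- If $Pz=f$ and $\mathcal Bz=h$, then $\kappa\|z\|_{L^2}+\|\nabla z\|_{L^2}\lesssim\kappa^{5/2}\|f\|_{L^2(\Omega)}+\kappa^2\|h\|_{L^2(\partial\Omega)}$ [EM, §2.1].
- For some $t\in(0,1/2)$ depending on $\Omega$, the Neumann problem has the regularity estimate $\|z\|_{H^{3/2+t}}\lesssim\|\Delta z\|_{L^2}+\|\partial_{\mathbf n}z\|_{H^t(\partial\Omega)}+\|z\|_{H^1}$ [Gr, Da].

Together they give
$$\|z\|_{H^{3/2+t}(\Omega)}\lesssim\kappa^a\big(\|f\|_{L^2(\Omega)}+\|h\|_{H^t(\partial\Omega)}\big).\tag{16}$$
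For every flat face $F\subset\overline\Omega$, the trace theorem on hyperplanes, Sobolev embedding and Hölder's inequality give
$$\|z\|_{L^2(F)}+\|\nabla z\|_{L^2(F)}\lesssim(\operatorname{diam}F)^t\|z\|_{H^{3/2+t}(\Omega)}.\tag{17}$$
All our meshes satisfy $\sum_F(\operatorname{diam}F)^{2t}\lesssim1$.

**Reduction to approximation.** Let $e=u-v_c$, and solve $Pz=\bar e$ with $\mathcal Bz=0$. Green's formula on each cell gives
$$\|e\|_{L^2(\Omega)}^2=\sum_F\int_F\big([e]\,\partial_{\mathbf n}z-z\,[\partial_{\mathbf n}e]\big)-\int_{\partial\Omega}z\,\mathcal Be .$$
By (16) and (17), $\|e\|_{L^2(\Omega)}\lesssim\kappa^a\mathcal R(v_c)$. Since $c^\tau$ is a minimizer, we obtain for every $c$
$$\mathcal E\lesssim\kappa^a\big(\mathcal R(v_c)+\tau|c|\big),\qquad\mathcal R(v_c)^2\lesssim\sum_K\int_{\partial K}\big(\kappa^2|u-v_c|^2+|\nabla(u-v_c)|^2\big).\tag{18}$$
Part (a) follows from (18), Theorem 1 and the trace theorem.

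**Extension across the sides.** In case (b), interior estimates bound $g$ in $C^1$ on each side by $C\kappa^2$. Since $t<1/2$, this gives $\|g\|_{H^t(\partial\Omega)}\lesssim\kappa^2$. By (16),
$$\|u\|_{H^{3/2+t}(\Omega)}+\|u\|_{L^\infty(\Omega)}\lesssim\kappa^a.$$

Consider a small disc centred on $\Gamma_l$ in which $\Omega$ is the half-disc $\{y<0\}$. There $w=u-u_l$ satisfies $(\partial_y-i\kappa)w=0$ on $y=0$, and is smooth up to this line. For $y>0$ define
$$w(x,y)=w(x,-y)+2i\kappa\int_0^ye^{i\kappa(y-y')}w(x,-y')\,dy' .$$
Then $(\partial_y-i\kappa)w$ is continuous and odd in $y$. It is therefore a solution in the whole disc, by Schwarz reflection. Thus $(\partial_y-i\kappa)Pw=0$ in the disc. Since $Pw=0$ for $y<0$, we get $Pw=0$ throughout. So $u$ extends to the disc as a solution bounded by $C\kappa^a$.

**The mesh.** Take a shape-regular triangulation graded geometrically towards each vertex, with ratio $1/2$ and $J$ layers. Refine it uniformly a fixed number of times. It has $O(1)$ triangles of each dyadic size between about $2^{-J}$ and $1$.

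On the $O(1)$ triangles coming from the innermost layer, use no waves. By (17), their contribution to $\mathcal R$ in (18) is $O(\kappa^a2^{-tJ})$.

Let $K$ be any other triangle, with diameter $h_K$. If the fixed refinement is fine enough, then $K+B_{h_K}$ lies either in $\Omega$ or in a disc of the kind just considered. Rescale $K$ by $1/h_K$, and apply Theorem 1(b) with
$$\sigma=1,\qquad r=3,\qquad n_K=\max(1,\kappa h_K)+C_1J.$$
The coefficients on $K$ have norm $O(\kappa^a)$. For a large constant $C_1$, the error in $C^1(\overline K)$ is
$$O(\kappa^ah_K^{-1}e^{-C_1J/5})=O(\kappa^a2^{-J}).$$

There are $O(J)$ triangles, and $\sum_Kh_K\lesssim1$. Hence $|c|\lesssim\kappa^a\sqrt J$ and $\mathcal R(v_c)\lesssim\kappa^a2^{-tJ}$. The number of waves is at most $C\sum_Kn_K\lesssim\kappa+J^2$. Now (18) proves (b). ∎

## References

[AH] B. Adcock, D. Huybrechs, Frames and numerical approximation, *SIAM Rev.* 61 (2019).

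[ARRV] G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, The stability for the Cauchy problem for elliptic equations, *Inverse Problems* 25 (2009).

[BSS] J. Batson, D. Spielman, N. Srivastava, Twice-Ramanujan sparsifiers, *SIAM J. Comput.* 41 (2012).

[BSU] F. Bartel, M. Schäfer, T. Ullrich, Constructive subsampling of finite frames with applications in optimal function recovery, arXiv:2202.12625.

[CDKU] A. Chkifa, M. Dolbeault, D. Krieg, M. Ullrich, Constructive discretization and approximation in reproducing kernel Hilbert spaces, arXiv:2602.18719.

[Da] M. Dauge, *Elliptic Boundary Value Problems on Corner Domains*, Springer, 1988.

[Eh] L. Ehrenpreis, *Fourier Analysis in Several Complex Variables*, Wiley, 1970.

[ELR] G. Ewald, D. Larman, C. A. Rogers, The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space, *Mathematika* 17 (1970).

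[EM] S. Esterhazy, J. M. Melenk, On stability of discretizations of the Helmholtz equation (extended version), arXiv:1105.2112.

[GDP] N. Galante, B. Després, E. Parolin, A Trefftz Continuous Galerkin method for Helmholtz problems, arXiv:2512.02145.

[GMP] N. Galante, A. Moiola, E. Parolin, Stable approximation of Helmholtz solutions in the 3D ball using evanescent plane waves, *SMAI J. Comput. Math.* 11 (2025).

[Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[HMP] R. Hiptmair, A. Moiola, I. Perugia, Plane wave discontinuous Galerkin methods: exponential convergence of the $hp$-version, *Found. Comput. Math.* 16 (2016).

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[IY] K. P. Isaev, R. S. Yulmukhametov, Laplace transforms of functionals on Bergman spaces, *Izv. Math.* 68 (2004).

[MGP] A. Moiola, N. Galante, E. Parolin, Trefftz methods with evanescent plane waves, arXiv:2604.18175.

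[MHP] A. Moiola, R. Hiptmair, I. Perugia, Plane wave approximation of homogeneous Helmholtz solutions, *Z. Angew. Math. Phys.* 62 (2011).

[MW] P. Monk, D.-Q. Wang, A least-squares method for the Helmholtz equation, *Comput. Methods Appl. Mech. Engrg.* 175 (1999).

[NN] Yu. Nesterov, A. Nemirovskii, *Interior-Point Polynomial Algorithms in Convex Programming*, SIAM, 1994.

[PHM] E. Parolin, D. Huybrechs, A. Moiola, Stable approximation of Helmholtz solutions in the disk by evanescent plane waves, *ESAIM Math. Model. Numer. Anal.* 57 (2023).
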